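# Tangles, trees, and unavoidable flowers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite field $\mathbb F$ and every $k\ge3$, we determine the unavoidable minors of $\mathbb F$-representable matroids that contain a large $k$-connected set. They form finitely many families of $k$-flowers, each built by repeating one block of at most $16k$ elements. It follows that an $\mathbb F$-representable matroid either has a large minor of this kind or is decomposed along $(k-1)$-separations by a tree of bounded degree. The method also determines the corresponding unavoidable vertex-minors of graphs.

## 1. Introduction

The unavoidable minors of large 3- and 4-connected graphs were found by Oporowski, Oxley, and Thomas [16]. Ding, Oporowski, Oxley, and Vertigan [7, 8] solved the problem for 3-connected matroids. Their list consists of wheels, whirls, spikes, $M(K_{3,n})$, $U_{2,n}$, and the duals of the last two.

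For larger $k$, the natural hypothesis is that a matroid has a large $k$-connected part. Write $\lambda(X)=r(X)+r(E-X)-r(M)$. A set $Z$ is *$k$-connected* if
$$\lambda(X)\ge\min\{|X\cap Z|,\ |Z-X|,\ k-1\}\quad\text{for all }X\subseteq E.$$
Geelen and Joeris [12] found the unavoidable minors for the analogous notion in graphs, for every $k$. For matroids, Jowett [14] has studied the binary case with $k=4$, and recent work [2, 3, 4] finds well-connected minors that retain a large $k$-connected set or tangle. The grid theorem of Geelen, Gerards, and Whittle [11] applies only once $k$ is large, and it gives up most of the connectivity. We know of no earlier classification for any $k\ge4$, even for binary matroids.

Every matroid in the 3-connected list is a flower in the sense of Oxley, Semple, and Whittle [18]. Flowers of higher order were studied by Aikin and Oxley [1], and Clark and Whittle [5] used them to display the $k$-separations of a robust tangle of order $k$. We show that, over a finite field, every sufficiently robust tangle of order $k$ comes from a minor that is itself a large $k$-flower.

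These minors are represented by matrices $[I\,|\,D_n]$, where
$$D_n=\begin{pmatrix}0&u&u&\cdots&u\\ v&X&Y&\cdots&Y\\ v&Y'&X&\cdots&Y\\ \vdots&\vdots&&\ddots&\vdots\\ v&Y'&Y'&\cdots&X\end{pmatrix}$$
has $n$ copies of the submatrix $X$. The submatrices $u,v,X,Y,Y'$ have bounded size and satisfy three elementary conditions, given in Section 3. We call such data a *$k$-template* $\Theta$ and denote the matroid by $M_n(\Theta)$. There are finitely many $k$-templates over each finite field.

**Theorem 1.1.** *Let $\mathbb F$ be a finite field, and let $k\ge3$ and $n\ge1$. There is an integer $N$ such that every $\mathbb F$-representable matroid with a $k$-connected set of size $N$ has an $M_n(\Theta)$-minor for some $k$-template $\Theta$ over $\mathbb F$.*

No connectivity is lost. Every $(k-1)$-separation of $M_n(\Theta)$ has a side with at most $512k^3$ elements, and $M_n(\Theta)$ has arbitrarily large $k$-connected sets as $n$ grows. This gives a duality between flowers and trees that is exact in $k$. A *$(k,m)$-tree* is a tree of maximum degree at most $m$ whose leaves are the elements of $E$, such that each edge displays a partition $(X,E-X)$ with $\lambda(X)\le k-2$.

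**Theorem 1.2.** *Let $\mathbb F$ be a finite field, and let $k\ge3$ and $n\ge1$. There is an integer $m$ such that every $\mathbb F$-representable matroid with at least two elements has either a $(k,m)$-tree or an $M_n(\Theta)$-minor for some $k$-template $\Theta$ over $\mathbb F$. Conversely, for any $m\ge2$, a matroid with a $(k,m)$-tree has no such minor with $n>512k^3m$.*

The argument also applies to the cut-rank function of a graph. In that setting the case $k=3$ corresponds to a theorem of Kwon and Oum [15].

**Theorem 1.3.** *Let $k\ge3$ and $n\ge1$. There is an integer $N$ such that every graph with a set of $N$ vertices that is $k$-connected for the cut-rank function has a vertex-minor with adjacency matrix $A_n(\Theta)$, for some $k$-template $\Theta$ over $GF(2)$.*

We use the grid theorems of [11] and [13] only to obtain a long chain of separations of bounded order. That order may be far larger than $k$, and the main work is to reduce it to exactly $k$. The use of Ramsey's theorem on matrices goes back to [7], and the use of finitely many labels along linked separations goes back to [10]. We do not remove redundancies from the list of templates, and we make no claim about matroids that are not representable over a finite field.

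Section 2 collects facts about tangles and pivots, and Section 3 describes the unavoidable matroids. Section 4 finds the chain, and Section 5 turns it into a flower. The main theorems are proved in Section 6.

## 2. Connectivity systems, tangles, and pivots

Throughout, $\mathbb F$ is a field of order $q$ and characteristic $p$, and
$$k\ge3,\qquad d=k-1.$$

A *connectivity system* is a pair $(E,\lambda)$, where $E$ is finite and $\lambda$ is an integer-valued, symmetric, submodular function on its subsets. We assume that $\lambda(\emptyset)=0$ and that $\lambda(\{e\})\le1$ for all $e\in E$. We omit the $+1$ used in [5], so $X$ is $k$-separating when $\lambda(X)\le d$. For disjoint sets $X$ and $Y$, let $\kappa(X,Y)$ be the minimum of $\lambda(W)$ over all $W$ with $X\subseteq W\subseteq E-Y$.

A *tangle of order $k$* is a collection $\mathcal T$ of subsets of $E$ such that:

- (T1) $\lambda(X)<d$ for all $X\in\mathcal T$;
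- (T2) if $\lambda(X)<d$, then $X$ or $E-X$ is in $\mathcal T$;
- (T3) $E$ is not the union of three members of $\mathcal T$;
- (T4) $E-\{e\}\notin\mathcal T$ for all $e\in E$.

It is *$m$-robust* if $E$ is not the union of $m$ of its members. The robust tangles of [5] are the 8-robust ones.

The next lemma is the duality argument of Robertson and Seymour [19], with degree $m$ in place of degree three; see also [6].

**Lemma 2.1.** *Let $m\ge3$. A connectivity system with at least two elements has a $(k,m)$-tree or an $m$-robust tangle of order $k$.*

*Proof.* Call a set $X$ *low* if $\lambda(X)<d$. Consider families $\mathcal A$ of low sets that contain all singletons and are closed under taking low subsets. An *$\mathcal A$-tree* is a tree of maximum degree at most $m$ whose leaves are labelled by possibly empty members of $\mathcal A$ that partition $E$, such that every edge displays low sets. If there is no $(k,m)$-tree, then we can choose $\mathcal A$ maximal with no $\mathcal A$-tree.

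Suppose that $m$ members of $\mathcal A$ cover $E$. Since $\lambda(X-Y)+\lambda(Y-X)\le\lambda(X)+\lambda(Y)$, they can be chosen disjoint, and they then label a star that is an $\mathcal A$-tree. So there is no such cover, and only (T2) remains to be checked.

Suppose that $X$ is low and that neither $X$ nor $E-X$ is in $\mathcal A$. Choose $X$ with $\lambda(X)$ minimum. Adding all low subsets of $X$ to $\mathcal A$ gives a tree with a leaf labelled by some $X'\subseteq X$ not in $\mathcal A$. If $X'\subseteq Y\subseteq X$, then $\lambda(Y)\ge\lambda(X)$. Indeed, otherwise $Y$ or $E-Y$ is in $\mathcal A$, and hence so is $X'$ or $E-X$. By submodularity, $\lambda(W\cup X)\le\lambda(W)$ whenever $X'\subseteq W$.

We may therefore relabel this leaf by $X$ and remove $X$ from all other labels, which then lie in $\mathcal A$. Do the same for $E-X$, and identify the two edges that display $(X,E-X)$. The result is an $\mathcal A$-tree, a contradiction. ∎

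A set $Z$ *witnesses* $\mathcal T$ if $|X\cap Z|\le\lambda(X)$ for all $X\in\mathcal T$. Such a set is $k$-connected. Conversely, if $Z$ is $k$-connected and $|Z|>md$, where $m\ge3$, then the sets $X$ with $\lambda(X)<d$ and $|X\cap Z|<d$ form an $m$-robust tangle of order $k$. The corresponding connection between tangles and 4-connected sets is developed in [4].

**Lemma 2.2.** *Every $(2^N+N)$-robust tangle $\mathcal T$ of order $k$ is witnessed by a set of size $N$.*

*Proof.* Suppose that $Z$ witnesses $\mathcal T$ and $|Z|<N$. Call $X\in\mathcal T$ *tight* if $|X\cap Z|=\lambda(X)$. By submodularity and (T3), the union of two tight sets with the same intersection with $Z$ is tight. Hence at most $2^N$ members of $\mathcal T$ cover all tight sets.

Singletons belong to $\mathcal T$, so some element $z$ lies outside $Z$ and outside every tight set. Then $Z\cup\{z\}$ witnesses $\mathcal T$. Starting from $Z=\emptyset$ proves the lemma. ∎

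### Matroids, graphs, and pivots

A *matrix on $V$* will mean a skew-symmetric $V\times V$ matrix $A$ with zero diagonal, of one of two kinds:

- the *bipartite* matrix $\left(\begin{smallmatrix}0&D\\-D^T&0\end{smallmatrix}\right)$ of a matroid represented over $\mathbb F$ by $[I\,|\,D]$;
- the adjacency matrix of a graph, over $GF(2)$.

Put $\lambda(X)=\operatorname{rank}A[X,V-X]$. This is the connectivity function of the matroid, or the cut-rank function of the graph.

If the principal submatrix $A[S]$ is nonsingular, we may *pivot* on $S$. The result $A*S$ is a matrix of the same kind with the same function $\lambda$. Its entries outside $S$ are
$$A[x,y]-A[x,S]\,A[S]^{-1}A[S,y].$$
Pivoting on $S$ commutes with deleting elements outside $S$. Successive pivots on $S$ and $S'$ amount to one pivot on their symmetric difference, up to changing the signs of rows and the corresponding columns. We ignore these signs.

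A principal submatrix of $A*S$ is a *pivot-minor* of $A$. Pivot-minors give minors of matroids and vertex-minors of graphs. The next result is due to Tutte [20] for matroids and to Oum [17] for graphs.

**Theorem 2.3.** *If $A$ is a matrix on $V$ and $X,Y\subseteq V$ are disjoint, then there is a set $S$ with $\operatorname{rank}(A*S)[X,Y]=\kappa(X,Y)$.*

## 3. Periodic flowers

Let $K$ and $B$ be disjoint sets, with $B$ non-empty. Let $\Theta=(a,P,Q)$, where $a$ is a $K\times B$ array of field elements, $P$ and $Q$ are $B\times B$ arrays, and $P$ is skew-symmetric with zero diagonal. Take copies $B_1,\dots,B_n$ of $B$. Define the skew-symmetric matrix $A=A_n(\Theta)$ on $K\cup B_1\cup\dots\cup B_n$ by
$$A[K]=0,\qquad A[K,B_i]=a,\qquad A[B_i]=P,\qquad A[B_i,B_j]=Q\quad(i<j).$$
We call $K$ the *kernel* and the sets $B_i$ the *blocks*.

We say that $\Theta$ is a *$k$-template* if $|K|\le k-1$, $|B|\le16k$, and the following hold.

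- (Θ1) The rows of $a$, $Q$, and $Q^T$ together span a space of dimension at most $d$.
- (Θ2) The graph on $B$ in which distinct $x$ and $y$ are adjacent unless $P_{xy}=Q_{xy}=-Q_{yx}$ is connected.
- (Θ3) In $A_2(\Theta)$ we have $\kappa(B_1,B_2)\ge d$.

For matroids we also require a partition of $K\cup B$ into two classes such that $a$, $P$, and $Q$ vanish on pairs from the same class. Then $A_n(\Theta)$ is bipartite, and it is the matrix of the matroid $M_n(\Theta)$ of the introduction.

For example, let $k=3$, let the kernel be empty, and let $X,Y,Y'$ be scalars. Taking $Y=Y'=1\ne X$ gives spikes. Taking $X=Y=1$ and $Y'\notin\{0,1\}$ gives wheels and whirls.

**Lemma 3.1.** *Suppose that a $t\times t$ array has constant entries on the diagonal, constant entries above it, and constant entries below it, and that these three constants are not all equal. Then its rank is at least $t-1$.*

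*Proof.* One of the two off-diagonal constants differs from the diagonal constant. Subtracting it from every entry leaves a nonsingular triangular array. ∎

**Lemma 3.2.** *Let $\Theta$ be a $k$-template and let $n\ge3$. The following hold in $A_n(\Theta)$.*

(i) *In the cyclically ordered partition $(K\cup B_1,B_2,\dots,B_n)$, every non-empty proper union $X$ of consecutive parts has $\lambda(X)=d$.*

(ii) *If $\lambda(X)<d$, then $X$ or its complement contains no block and has at most $512k^3$ elements.*

*Proof.* For (i), we may assume by symmetry that $X=B_i\cup\dots\cup B_j$ with $i\ge2$. Then $\lambda(X)\le d$ by (Θ1), and $\lambda(X)\ge d$ by (Θ3).

For (ii), fix a spanning tree of the graph in (Θ2). Each block that is split by $X$ contains a copy of a tree edge $xy$ with $x\in X$ and $y\notin X$. By Lemma 3.1, a given ordered pair $(x,y)$ arises in this way in at most $d$ blocks. So at most $2d|B|$ blocks are split.

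By (Θ3), all unsplit blocks lie on the same side. The other side has at most $|K|+2d|B|^2\le512k^3$ elements. ∎

For large $n$, the sets $X$ with $\lambda(X)<d$ that contain no block therefore form a tangle of order $k$, and the partition in (i) is a $k$-flower in this tangle. The tangle is $m$-robust once $n>512k^3m$. By Lemma 2.2, it is witnessed by arbitrarily large $k$-connected sets as $n$ grows.

## 4. Chains of separations

A *$(c,g)$-chain* for a set $Z$ is a sequence $X_0\subset X_1\subset\dots\subset X_g$ such that $\lambda(X_i)\le c$ for all $i$ and every difference $X_i-X_{i-1}$ meets $Z$. It is *linked* if $\lambda(X_i)=\kappa(X_0,E-X_g)$ for all $i$.

**Lemma 4.1.** *For all $c$ and $g$ there is an integer $g'$ such that, if $Z$ has a $(c,g')$-chain, then it has a linked $(c,g)$-chain.*

*Proof.* We use induction on $c$; the case $c=0$ is trivial. Take many disjoint subchains $X_s,\dots,X_{s+g}$. If $\kappa(X_s,E-X_{s+g})=c$ for one of them, then that subchain is linked. Otherwise, for each subchain, some set $W$ with $X_s\subseteq W\subseteq X_{s+g}$ has $\lambda(W)<c$. These sets form a long chain to which induction applies. ∎

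**Lemma 4.2.** *Consider the cycle matroid of the grid with $2d$ rows and $2g+2$ columns. It has a $k$-connected set $Z$ with a $(2d,g)$-chain. Moreover, if $\lambda(X)<d$ and $X$ contains no row, then $|X\cap Z|<d$.*

*Proof.* Pair off consecutive rows to obtain $d$ vertex-disjoint horizontal ladders. Pair off consecutive columns to obtain $g+1$ vertex-disjoint vertical ladders. Let $Z$ consist of one edge from each vertical ladder. Cutting the grid between consecutive vertical ladders gives the chain.

Each ladder is 2-connected, so a set $X$ splits at most $\lambda(X)$ ladders of each family. Suppose that $\lambda(X)<d$. Then some horizontal ladder is unsplit, and every unsplit vertical ladder lies on the same side, because the two ladders share an edge. The other side contains at most $\lambda(X)$ elements of $Z$. Both remaining assertions follow. ∎

We need the following theorem of Geelen, Gerards, and Whittle [11].

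**Theorem 4.3.** *For each finite field $\mathbb F$ and integer $w$, there is an integer $\theta$ such that every tangle of order at least $\theta$ in an $\mathbb F$-representable matroid dominates a minor that is the cycle matroid of the $w\times w$ grid.*

Domination means that the natural tangle of the grid induces a truncation of the given tangle. We use only the following consequence: when $w$ is large in terms of $d$, no member $X$ of the given tangle with $\lambda(X)<d$ contains a row of the grid.

**Lemma 4.4.** *For every function $g:\mathbb N\to\mathbb N$ there is an integer $N$ with the following property. Let $\mathcal T$ be a tangle of order $k$ in an $\mathbb F$-representable matroid $M$, witnessed by a set $Z$ of size $N$. Then, for some $c$, there is a minor of $M$ with a $k$-connected set $Z'$ that has a $(c,g(c))$-chain. Moreover, every member of $\mathcal T$ contains fewer than $d$ elements of $Z'$.*

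*Proof.* Choose $w\ge2g(2d)+2$, large in terms of $d$. Let $\theta\ge k$ be given by Theorem 4.3, and let $N=2^{g(\theta)+2}$. The function $\mu(Y)=\kappa(Y,Z-Y)$ makes $Z$ into a connectivity system. Apply Lemma 2.1 to this system, with $\theta$ in place of $k$ and with $m=3$.

Suppose first that we obtain a tree. A long path in it displays sets $Y_0\subsetneq\dots\subsetneq Y_{g(\theta)}$ with $\mu(Y_i)\le\theta$. Let $X_i$ be the least set with $X_i\cap Z=Y_i$ and $\lambda(X_i)=\mu(Y_i)$. For $i<j$, we have $\lambda(X_i\cup X_j)\ge\mu(Y_j)$. Submodularity then gives $\lambda(X_i\cap X_j)\le\lambda(X_i)$, so $X_i\subseteq X_j$. Thus the lemma holds with $c=\theta$ and $Z'=Z$.

Now suppose that we obtain a tangle $\mathcal T_Z$ of order $\theta$. The sets $X\subseteq E$ with $\lambda(X)<\theta-1$ and $X\cap Z\in\mathcal T_Z$ form a tangle $\mathcal T^+$ of order $\theta$ in $M$. By (T3), (T4), and induction on size, every set of fewer than $d$ elements of $Z$ belongs to $\mathcal T_Z$. Hence $\mathcal T\subseteq\mathcal T^+$.

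By Theorem 4.3, $M$ has a $w\times w$ grid minor of which no row lies in a member of $\mathcal T$. Apply the argument of Lemma 4.2 to its first $2d$ rows. This proves the lemma with $c=2d$. ∎

## 5. From chains to flowers

The aim of this section is the following lemma.

**Lemma 5.1.** *For all $c$ and $n$ there is an integer $g$ with the following property. If a matrix $A$ over $\mathbb F$ has a $k$-connected set $Z$ with a $(c,g)$-chain, then $A$ has a pivot-minor $A_n(\Theta)$, where $\Theta$ is a $k$-template and every block meets $Z$.*

We first allow the blocks to be large and different from one another. A *layout* of a matrix $A$ consists of:

- a partition of its index set into a *kernel* $K$ and *blocks* $B_1,\dots,B_n$;
- a vector space $U$, and a *label* $\ell_x\in U$ for each $x\notin K$, such that the labels of every block span $U$;
- a bilinear form $\beta$ on $U$, and a linear form $\varphi_w$ on $U$ for each $w\in K$.

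We require that
$$A[w,x]=\varphi_w(\ell_x)\quad(w\in K,\ x\notin K),\qquad A[x,y]=\beta(\ell_x,\ell_y)\quad(x\in B_i,\ y\in B_j,\ i<j).$$
The *dimension* of the layout is $\dim U$.

Distinct elements $x$ and $y$ of a block are *adjacent* unless
$$A[x,y]=\beta(\ell_x,\ell_y)=-\beta(\ell_y,\ell_x).$$
Put $\Delta(u,v)=\beta(u,v)+\beta(v,u)$. Thus $x$ and $y$ are adjacent whenever $\Delta(\ell_x,\ell_y)\ne0$. We call the layout:

- *connected* if every block is connected under adjacency;
- *closed* if $\kappa(B_i,B_j)\ge d$ in $A[K\cup B_i\cup B_j]$ for all $i<j$;
- *faithful* if the forms $\varphi_w$ have no common non-zero root;
- *rooted* if every block meets $Z$.

The labels of each block span $U$, so being closed depends only on $A[K]$, $U$, $\beta$, and the forms $\varphi_w$.

**Lemma 5.2.** *For all $c$ and $n$ there is an integer $g$ such that the following holds. If $Z$ is $k$-connected in $A$ and has a $(c,g)$-chain, then some pivot of $A$ has a connected, closed, faithful, rooted layout with at least $n$ blocks and with dimension between $d$ and $2c$.*

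*Proof.* We may assume that $n\ge2d$. By Lemma 4.1, there is a long linked chain $X_0\subset\dots\subset X_h$. After decreasing $c$, we may assume that $\lambda(X_i)=c$ for all $i$. After discarding the first $d$ terms, we may assume that $|X_0\cap Z|\ge d$.

Put $L=X_0$ and $R=V-X_h$. By Theorem 2.3, we may pivot so that $A[L,R]$ has rank $c$. Choose $L_0\subseteq L$ and $R_0\subseteq R$ such that $A[L_0,R_0]$ is a nonsingular $c\times c$ submatrix. Since $A[X_i,V-X_i]$ also has rank $c$,
$$A[x,y]=A[x,R_0]\,A[L_0,R_0]^{-1}A[L_0,y]\qquad(x\in X_i,\ y\notin X_i).\tag{1}$$

For $x\in X_h-X_0$, let $\ell_x=A[L_0\cup R_0,x]\in\mathbb F^{2c}$. By (1), there is a bilinear form $\beta$ such that $A[x,y]=\beta(\ell_x,\ell_y)$ whenever $x$ lies in an earlier difference of the chain than $y$. Also by (1), for each $w\in L\cup R$, the entry $A[w,x]$ is a linear function of $\ell_x$. Define adjacency on $X_h-X_0$ by the rule above.

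Choose $z_i\in Z\cap(X_{i+1}-X_i)$ for each $i$. For $i<j$, take the component containing $z_i$ of the graph induced on $X_j-X_i$. Colour the pair $(i,j)$ by the set of labels that occur in this component. There are boundedly many colours. By Ramsey's theorem, we obtain consecutive intervals $S_1,\dots,S_n$ of the chain, and a component $B_i$ of each $S_i$, such that every $B_i$ meets $Z$ and all the $B_i$ have the same set $\Lambda$ of labels. Let $U$ be the span of $\Lambda$, and let $K$ consist of all elements outside the $B_i$.

**5.2.1.** *For each $w\in K$, there is a linear form $\varphi_w$ such that $A[w,x]=\varphi_w(\ell_x)$ for all $x\notin K$.*

*Subproof.* This follows from (1) if $w$ lies before or after all the $S_i$. Suppose that $w\in S_j-B_j$. Then $w$ has no neighbour in $B_j$. So $A[w,x]=\beta(\ell_w,\ell_x)$ for $x\in B_j$, and $\Delta(\ell_w,u)=0$ for all $u\in\Lambda$. For $x$ in any other block, $A[w,x]$ is either $\beta(\ell_w,\ell_x)$ or $-\beta(\ell_x,\ell_w)$, and these are equal. Take $\varphi_w=\beta(\ell_w,\cdot)$. ∎

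We now have a connected, rooted layout. It is faithful because $L_0\cup R_0\subseteq K$. By 5.2.1, $\lambda(K)\le\dim U$. Both $K$ and its complement contain at least $d$ elements of $Z$, so $\dim U\ge d$.

Finally, let $(W,W')$ be a partition of $K$, and let $i<j$. Let $X$ be the union of $W$ and the first $d$ blocks. All blocks have the same set of labels, so $A[X,V-X]$ and $A[B_i\cup W,B_j\cup W']$ differ only by repetitions of rows and columns. Both $X$ and $V-X$ contain at least $d$ elements of $Z$, so the common rank is at least $d$. Thus the layout is closed. ∎

A connected block can be grown one element at a time, and each step raises the dimension of its labels by at most one. This gives the exact order we want. The next lemma shows that the layout can be kept closed.

**Lemma 5.3.** *For all $c$ and $n$ there is an integer $n'$ such that the following holds. If $A$ has a layout as in Lemma 5.2 with $n'$ blocks, then a principal submatrix of $A$ has a connected, closed, rooted layout of dimension $d$ with $n$ blocks.*

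*Proof.* Let $t=dq^{4c+1}+1$. Call the first $t$ blocks and the last $t$ blocks *outer*. In each other block, choose a connected subset that meets $Z$ and whose labels span a space of dimension exactly $d$. If $n'$ is large, then $n$ of these subsets, say $C_1,\dots,C_n$, span the same space $U_0$.

Take $C_1,\dots,C_n$ as the new blocks. Let the new kernel $K^+$ be the union of $K$ and the outer blocks, and delete everything else. Each outer block lies before all the $C_i$ or after all of them. So this is a connected, rooted layout of dimension $d$.

Suppose that it is not closed. Then, in $A[K^+\cup C_1\cup C_2]$, there is a set $X$ with $\lambda(X)<d$ that contains one of $C_1,C_2$ and avoids the other.

Each outer block that is split by $X$ contains adjacent elements $x\in X$ and $y\notin X$. There are at most $q^{4c+1}$ possibilities for $(\ell_x,\ell_y,A[x,y])$. By Lemma 3.1, each possibility occurs in at most $d$ blocks. Hence one of the first $t$ blocks, say $B^-$, and one of the last $t$ blocks, say $B^+$, are unsplit.

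The old layout is closed, so $B^-$ and $B^+$ lie on the same side. After complementing if necessary, both avoid $X$. Let $C$ be the one of $C_1,C_2$ that is contained in $X$. Put $W=K\cap X$ and $W'=K-X$, and consider the submatrix
$$A[C\cup W,\ B^-\cup B^+\cup W'].$$
Let $U_1$ be the space of all $u\in U$ such that $\beta(u,U)=\beta(U,u)=0$ and $\varphi_w(u)=0$ for all $w\in W'$.

The row of an element $x\in C$ is the image of $\ell_x$ under a linear map with kernel $U_1$. So the rows indexed by $C$ have rank at least $d-\dim U_1$.

Each $u\in U_1$ is a linear combination of labels of $B^-$. The corresponding combination of columns vanishes on $C$, and on $W$ it equals $(\varphi_w(u))_{w\in W}$. By faithfulness, this vector is non-zero when $u\ne0$. So the column space contains a subspace of dimension $\dim U_1$ that vanishes on $C$.

The submatrix therefore has rank at least $d$, contradicting $\lambda(X)<d$. ∎

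We next make the blocks small. A single pivot inside a block would disturb the whole layout, but the disturbances from $p$ identical pivots cancel.

**Lemma 5.4.** *For each $n$ there is an integer $n'$ such that the following holds. If $A$ has a connected, closed, rooted layout of dimension $d$ with $n'$ blocks, then a pivot-minor of $A$ has such a layout with $n$ blocks, each of size at most $16k$.*

*Proof.* In each block, choose $d$ elements whose labels form a basis of $U$, and one element of $Z$. Call these elements *terminals*; there are at most $k$ of them in each block. By deleting elements, we keep each block minimal subject to being connected and containing its terminals. Thus every non-terminal is a cut vertex of its block. Call a vertex *plain* if it is not a terminal, has degree two, and is incident only with bridges.

**5.4.1.** *A block with more than $16k$ elements contains a path of four plain vertices.*

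*Subproof.* Consider the incidence tree whose nodes are the vertices of the block, its bridges, and its maximal 2-connected subgraphs. The leaves of this tree are terminals, so there are at most $k$ of them. Hence the nodes of degree at least three have total degree less than $3k$. It follows that at most $4k$ vertices are not plain.

Suppressing the plain vertices turns each maximal path of plain vertices into a bridge. So there are fewer than $4k$ such paths. If each has at most three vertices, then the block has at most $16k$ elements. ∎

For $x$ and $y$ in the same block, allowing $x=y$, put
$$\varepsilon(x,y)=A[x,y]-\beta(\ell_x,\ell_y).$$
Let $x_1$ and $x_2$ be the middle vertices of a path of four plain vertices. Neither is adjacent to a terminal, so
$$\Delta(\ell_{x_i},U)=0.\tag{2}$$
Consequently $\varepsilon(y,x_i)=-\varepsilon(x_i,y)$ for all $y$ in the block. For $y\ne x_i$, this value is non-zero precisely when $y$ is adjacent to $x_i$.

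If $\varepsilon(x_i,x_i)\ne0$ for some $i$, let $D=\{x_i\}$. Otherwise let $D=\{x_1,x_2\}$. In either case, $H=(\varepsilon(x,y))_{x,y\in D}$ is nonsingular and $H^T=-H$. Call $D$ a *unit*. Its *type* consists of $H$ and the labels $(u_a)$ of its elements. The number of types is bounded in terms of $q$ and $d$.

**5.4.2.** *Suppose that $p$ different blocks contain units $D_1,\dots,D_p$ of the same type, and let $S$ be their union. We can pivot on $S$ and then delete $S$. The resulting matrix has a connected, closed, rooted layout with the same terminals and the same space $U$.*

*Subproof.* Let $G=(\beta(u_a,u_b))$, and let $J$ be the $p\times p$ all-ones matrix. By (2),
$$A[S]=I\otimes H+J\otimes G.$$
Since $J^2=pJ=0$, this matrix is invertible, with
$$A[S]^{-1}=I\otimes H^{-1}-J\otimes H^{-1}GH^{-1}.$$

If $y\notin S$ lies in the block containing $D_s$, let $e_y$ be the row vector $(\varepsilon(y,x))_{x\in D_s}$. For $y$ in any other block, let $e_y=0$. By (2), the row $A[y,S]$ consists of $p$ copies of $(\beta(\ell_y,u_a))_a$, with $e_y$ added to the copy in the block of $y$. For $w\in K$, the row $A[w,S]$ consists of $p$ copies of $(\varphi_w(u_a))_a$. Define new labels by
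$$\ell'_y=\ell_y-\sum_a(e_yH^{-1})_a\,u_a.$$

Let $A'$ be the matrix after the pivot. Expand the pivot formula, using the fact that a sum of $p$ equal terms vanishes. For $w,w'\in K$ and $y,y'\notin K\cup S$, we obtain
$$A'[w,w']=A[w,w'],\qquad A'[w,y]=\varphi_w(\ell'_y),$$
$$A'[y,y']-\beta(\ell'_y,\ell'_{y'})=A[y,y']-\beta(\ell_y,\ell_{y'})+\delta\,e_yH^{-1}e_{y'}^T,$$
where $\delta=1$ if $y$ and $y'$ lie in the same block and $\delta=0$ otherwise.

Terminals have $e_y=0$, so their labels are unchanged. Thus we have a rooted layout with the same $A[K]$, $U$, $\beta$, and $\varphi_w$. In particular, it is closed.

By (2), the change of labels does not alter any value of $\Delta$. The only new adjacency is between the two neighbours $y,y'$ of a unit. They were non-adjacent, and $e_yH^{-1}e_{y'}^T\ne0$, so they become adjacent. All other adjacencies outside $S$ are unchanged. Hence every block remains connected. ∎

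Apply 5.4.2 for as long as possible, restoring minimality after each step. The process terminates because the matrix shrinks. At the end, each type of unit occurs in fewer than $p$ blocks. By 5.4.1, all but a bounded number of blocks then have size at most $16k$. Delete the exceptional blocks. ∎

It remains to make the blocks identical and to shrink the kernel.

*Proof of Lemma 5.1.* We may assume that $n\ge2$. By Lemmas 5.2–5.4, a pivot-minor of $A$ has a connected, closed, rooted layout of dimension $d$ with arbitrarily many blocks of size at most $16k$. By the pigeonhole principle, we can retain $n$ blocks that agree in their labels, their principal submatrices, and, in the bipartite case, their colour classes. Call the resulting matrix $A$ again.

Apply Theorem 2.3 to $A_2=A[K\cup B_1\cup B_2]$. This gives a set $S$ such that $(A_2*S)[B_1,B_2]$ has rank at least $d$. Let $S_0$ be a maximal subset of $S\cap K$ with $A[S_0]$ nonsingular, and put $K'=(S\cap K)-S_0$. Pivot $A$ on $S_0$, and then delete $K-K'$. Call the result $A'$.

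The pivot adds $\psi(\ell_x,\ell_y)$ to every entry $A[x,y]$ with $x,y\notin K$, where $\psi$ is a fixed alternating bilinear form. Each row indexed by $K'$ is still given on the blocks by a linear form $\varphi'_w$ in the labels. So $A'$ has a layout with form $\beta+\psi$, with identical blocks, and with the same adjacencies as before.

By the maximality of $S_0$, we have $A'[K']=0$. Hence $A'=A_n(\Theta)$ for some $\Theta$ satisfying (Θ1) and (Θ2).

Pivoting $A'[K'\cup B_1\cup B_2]$ on $S-S_0$ recovers $(A_2*S)[B_1,B_2]$, so (Θ3) holds. Finally, $A'[S-S_0]$ is nonsingular and $A'[K']=0$. So the forms $\varphi'_w$, for $w\in K'$, are linearly independent on $U$. Thus $|K'|\le d$, and $\Theta$ is a $k$-template. ∎

## 6. Proof of the main theorem

We prove Theorem 1.1 in a stronger form, which places the flower in a prescribed tangle.

**Theorem 6.1.** *Let $\mathbb F$ be a finite field, and let $k\ge3$ and $n\ge1$. There is an integer $m$ with the following property. If $\mathcal T$ is an $m$-robust tangle of order $k$ in an $\mathbb F$-representable matroid $M$, then $M$ has a minor $M_n(\Theta)$, for some $k$-template $\Theta$ over $\mathbb F$, such that no block is contained in a member of $\mathcal T$.*

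*Proof.* Blocks can be deleted, so we may assume that $n\ge512k^3+d$. For each $c$, let $g(c)$ be given by Lemma 5.1. Let $N$ be given by Lemma 4.4 for this function, and put $m=2^N+N$.

By Lemma 2.2, a set of size $N$ witnesses $\mathcal T$. By Lemmas 4.4 and 5.1, $M$ has a minor $M_n(\Theta)$ in which every block meets a set $Z'$, where each member of $\mathcal T$ contains fewer than $d$ elements of $Z'$.

Suppose that some $X\in\mathcal T$ contains a block. Connectivity does not increase on taking minors. So, by Lemma 3.2(ii), $X$ omits at most $512k^3$ elements of $M_n(\Theta)$. Then $X$ contains at least $d$ blocks, and hence at least $d$ elements of $Z'$, a contradiction. ∎

*Proof of Theorem 1.1.* A $k$-connected set with more than $md$ elements defines an $m$-robust tangle of order $k$. Apply Theorem 6.1. ∎

*Proof of Theorem 1.2.* The first assertion follows from Lemma 2.1 and Theorem 6.1.

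For the converse, suppose that $M$ has both a $(k,m)$-tree and an $M_n(\Theta)$-minor with $n>512k^3m$. By Lemma 3.2(ii), each edge of the tree has a side containing at most $512k^3$ elements of the minor. Direct the edge away from that side. Considering a sink shows that the minor has at most $512k^3m$ elements, a contradiction. ∎

*Proof of Theorem 1.3.* Let $g(c)$ be given by Lemma 5.1, and let $Z$ be the given $k$-connected set. Let $H$ be a fundamental graph of the grid in Lemma 4.2, with $g=g(2d)$. The grid is planar, so $H$ is a circle graph [9].

By the grid theorem for vertex-minors [13], there is an integer $\theta$ such that every graph of rank-width at least $\theta$ has a vertex-minor isomorphic to $H$. If the given graph has such a vertex-minor, apply Lemma 5.1 to $H$.

Otherwise the graph has a rank-decomposition of width less than $\theta$. If $|Z|\ge2^{g(\theta)+2}$, then a path in the subtree spanned by $Z$ displays a $(\theta,g(\theta))$-chain for $Z$. Lemma 5.1 applies again. ∎

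Since there are only finitely many $k$-templates, Theorem 1.1 and the remarks after Lemma 3.2 give the following characterisation.

**Corollary 6.2.** *A minor-closed class of $\mathbb F$-representable matroids has members with arbitrarily large $k$-connected sets if and only if, for some $k$-template $\Theta$ over $\mathbb F$, it contains $M_n(\Theta)$ for all $n$.*

### Vertically $k$-connected matroids

In a vertically $k$-connected matroid of large rank, the sets of rank at most $k-2$ form a tangle of order $k$ [5, Lemma 2.3]. This tangle is $m$-robust when the rank exceeds $m(k-2)$. Theorem 6.1 therefore specialises as follows.

**Corollary 6.3.** *Let $\mathbb F$ be a finite field, and let $k\ge3$ and $n\ge1$. Every vertically $k$-connected $\mathbb F$-representable matroid of sufficiently large rank has an $M_n(\Theta)$-minor for some $k$-template $\Theta$ over $\mathbb F$.*
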